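\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tor}{{}_{tor}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Unramified cohomology and torsion classes]
{Unramified cohomology and torsion classes outside codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F43, 14C15, 14C25}
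\keywords{unramified cohomology, coniveau, Griffiths group, Bockstein map}

\begin{abstract}
We give a short proof of a theorem of Ma: for a smooth complex projective
variety $X$ with small $\CH_0(X)$, the group $H^k_{nr}(X,\QZ)$ carries a
filtration with $[k/2]$ steps, which starts with the torsion of
$H^{k+1}(X,\Z)$ modulo coniveau $2$ and continues, for even $k$, with a
subquotient of $\Griff^{k/2+1}(X)$.
We identify $H^k_{nr}(X,\QZ)$ with the group of integral torsion classes of
degree $k+1$ defined outside codimension $2$, and read off both pieces from
the homology sequence of a pair.
The argument has no spectral sequence, and it uses the Bloch--Kato conjecture
only in weights $\leq k-2$.
It also proves Ma's companion theorem on $H^{d-k}(X,\HH^d(\QZ))$, $d=\dim X$.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

Let $X$ be a smooth complex projective variety whose Chow group of
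zero-cycles is small.
In low degrees, the unramified cohomology $H^k_{nr}(X,\QZ)$ has a geometric
meaning.
For $k=2$ it is the torsion of $H^3(X,\Z)$, the invariant of Artin and
Mumford \cite{A-M}.
For $k=3$, Colliot-Th\'el\`ene and Voisin \cite{CT-V} showed that it measures
the failure of the integral Hodge conjecture in degree $4$.
For $k=4$, Voisin \cite{Vo} and Ma \cite{Ma1} related it to torsion cycles of
codimension $3$.
Ma \cite{Ma2} then found a statement valid in every degree.
The aim of this article is to prove that statement by a simpler argument.

We write $N^rH^l(X,\Z)$ for the group of classes of coniveau $\geq r$, that
is, classes which vanish outside some closed algebraic subset of codimension
$\geq r$.

\begin{theorem}[Ma \cite{Ma2}]\label{main1}
Let $k>1$, and let $X$ be a smooth complex projective variety such that
$\CH_0(X)$ is supported in dimension $<k$.
There are subgroups
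\begin{equation*}
0\subset F_1\subset F_2\subset\cdots\subset F_{[k/2]}=H^k_{nr}(X,\QZ)
\end{equation*}
with the following properties.
\begin{enumerate}
\item $F_1$ is isomorphic to the torsion subgroup of
$H^{k+1}(X,\Z)/N^2H^{k+1}(X,\Z)$.
\item For even $k\geq4$, the group $F_2/F_1$ is isomorphic to a subquotient
of $\Griff^{k/2+1}(X)$.
\end{enumerate}
\end{theorem}

For $k=2$ there is no $F_2$.
As in \cite{Ma2}, the hypothesis on $\CH_0(X)$ can be dropped if
$H^k_{nr}(X,\QZ)$ is divided by the image of
$H^k_{nr}(X,\Q)=H^k_{nr}(X,\Z)\otimes\Q$, and we prove this version too.

Here is the idea.
The Bockstein map turns an unramified class into an integral torsion class of
degree $k+1$ on $X\setminus W$, where $W$ has codimension $\geq2$.
By duality, this is a chain on $X$ with boundary in $W$.
We filter by how small $W$ can be taken.
In $F_1$, the set $W$ is too small to carry the boundary, so the class extends
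to $X$.
In $F_2$, for even $k$, the boundary has the same dimension as $W$, so it is
an algebraic cycle which bounds in $X$.

The proof in \cite{Ma2} passes to the sheaf cohomology group
$H^1(X,\HH^k(\Z))$, follows it through the pages of the Bloch--Ogus spectral
sequence, and ends with the theorem that $H^p(X,\HH^p(\Z))$ is the group of
cycles modulo algebraic equivalence.
None of these steps occurs here.
All we need about algebraic equivalence is that two fibres of a map to a
connected curve are homologous in the total space.
We keep two outside inputs of \cite{Ma2}, both in weaker form.
One is the vanishing theorem of \cite{CT-V}, which we need only with rational
coefficients.
The other is the Bloch--Kato conjecture \cite{Voe}, which \cite{Ma2} uses up
to weight $k$ and we use up to weight $k-2$.

The proof of Theorem \ref{main1} occupies \S\ref{ssec:proof}.
Two complements follow it.
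In \S\ref{ssec:AM} we show that the theorem itself implies a case of our
Bloch--Kato input in weight $k-2$, and in \S\ref{ssec:comparison} we check
that our filtration agrees with Ma's at every step.

A shift of indices gives the second theorem of \cite{Ma2}.
Here $\HH^q(A)$ is the Zariski sheafification of $U\mapsto H^q(U,A)$.

\begin{theorem}[Ma \cite{Ma2}]\label{main2}
Let $k>1$, and let $X$ be a smooth complex projective variety of dimension $d$
such that $\CH_0(X)$ is supported in dimension $<k-1$.
There are subgroups
\begin{equation*}
0\subset F_1\subset F_2\subset\cdots\subset F_{[k/2]}=H^{d-k}(X,\HH^d(\QZ))
\end{equation*}
with the following properties.
\begin{enumerate}
\item $F_1\simeq H^{2d-k+1}(X,\Z)/N^{d-k+2}H^{2d-k+1}(X,\Z)$, and this group
is finite.
\item For even $k\geq4$, the group $F_2/F_1$ is isomorphic to a subquotient
of $\Griff_{k/2-1}(X)$.
\end{enumerate}
\end{theorem}

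\begin{remark}
The closest earlier work is Schreieder's \cite{Sc}.
He introduced the method of replacing the spectral sequence by the groups
\eqref{eqn:Xr}, and used it to reprove the results in degrees $3$ and $4$ with
the Bloch--Kato conjecture in weights $1$ and $2$.
Our Lemma \ref{lem:Bockstein} carries the argument of \cite[Lemma 3.1]{Sc}
from degree $3$ to all degrees, and our filtration is the Betti form of his
filtration $G^\ast$ (\cite[Definition 5.4]{Sc}).
Kok and Zhou \cite{K-Z} have a related long exact Bockstein sequence for
refined unramified cohomology.
What we add is that all of Ma's theorem can be read off from one group and one
boundary map.
This needs neither that long exact sequence nor the comparison theorems with
cycle groups in \cite[\S1.2]{Sc}.
\end{remark}

\textbf{Notation.}
Varieties are irreducible.
Open and closed subsets are taken in the Zariski topology, and (co)homology
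with constant coefficients in the classical topology.
The set of closed subvarieties of $X$ of codimension $r$ is $X^{(r)}$.
The torsion subgroup of an abelian group $B$ is $\tor B$, and the cokernel of
a natural map $B'\to B$ is written $B/B'$.
The Griffiths group $\Griff^p(X)=\Griff_{d-p}(X)$, $d=\dim X$, consists of the
homologically trivial cycles of codimension $p$ modulo algebraic equivalence.


\section{Cohomology of open subsets}\label{sec:open}

This section collects the known facts that we use.
Let $X$ be a smooth complex projective variety of dimension $d$, and let $A$
be $\Z$, $\Q$ or $\QZ$.
Following \cite{Sc}, where $X_r$ is called $F_rX$, we put
\begin{equation}\label{eqn:Xr}
H^i(X_r,A)=\varinjlim_{\codim W>r}H^i(X\setminus W,A),
\end{equation}
the limit being over closed subsets $W\subset X$.
This is zero for $r=-1$.
By definition, the kernel of $H^i(X,\Z)\to H^i(X_r,\Z)$ is $N^{r+1}H^i(X,\Z)$.
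For a variety $Y$, we write $H^j(\C(Y),A)$ for the direct limit of $H^j(V,A)$
over the nonempty open subsets $V\subset Y$.

Let $W'\subset W$ be closed subsets such that $\codim W'>r$ and
$W\setminus W'$ is smooth of pure codimension $r$.
The Thom isomorphism identifies $H^i(X\setminus W',X\setminus W;A)$ with
$H^{i-2r}(W\setminus W',A)$.
In the limit over all $W'\subset W$, the cohomology sequences of these pairs
give the Gysin sequence (cf.\ \cite[Lemma 5.8]{Sc})
\begin{multline}\label{eqn:Gysin}
\cdots\to\bigoplus_{Y\in X^{(r)}}H^{i-2r}(\C(Y),A)
\xrightarrow{\ \iota\ }H^i(X_r,A)\to H^i(X_{r-1},A)\\
\xrightarrow{\ \res\ }\bigoplus_{Y\in X^{(r)}}H^{i+1-2r}(\C(Y),A)\to\cdots,
\end{multline}
which is exact and natural in $A$.

The unramified cohomology $H^k_{nr}(X,A)$ is the group of classes in
$H^k(X_0,A)=H^k(\C(X),A)$ whose residues along all prime divisors vanish.
This standard description agrees with the definition $H^0(X,\HH^k(A))$ by
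\cite[Theorem 4.2]{B-O}.
By \eqref{eqn:Gysin} with $r=1$,
\begin{equation}\label{eqn:Hnr}
H^k_{nr}(X,A)=\im\bigl(H^k(X_1,A)\to H^k(X_0,A)\bigr).
\end{equation}

For any variety $U$ we have $H^i(U,\Q)=H^i(U,\Z)\otimes\Q$, so the Bockstein
map of $0\to\Z\to\Q\to\QZ\to0$ gives
\begin{equation}\label{eqn:Bockstein}
H^i(U,\QZ)/H^i(U,\Q)\simeq\tor H^{i+1}(U,\Z).
\end{equation}
Direct limits are exact, so the same holds with $X_r$ or $\C(Y)$ in place of
$U$.

Finally we quote two theorems.
\begin{itemize}
\item[(A)] For every complex variety $Y$ and every $j$, the group
$H^j(\C(Y),\Z)$ is torsion-free (\cite[Th\'eor\`eme 3.1]{CT-V}).
\item[(B)] If $\CH_0(X)$ is supported in dimension $<k$, then $H^k_{nr}(X,A)$
and $H^{d-k}(X,\HH^d(A))$ are killed by a positive integer
(\cite[Proposition 3.3]{CT-V}).
In particular, both are zero for $A=\Q$.
\end{itemize}

Statement (A) follows from the Bloch--Kato conjecture in weight $j-1$, proved
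by Voevodsky and Rost \cite{Voe}, by an argument of Bloch
\cite[Lecture 5]{Bl}.
Indeed, that theorem shows that $H^{j-1}(\C(Y),\Z/n)$ is generated by cup
products of Kummer classes of rational functions.
Each Kummer class is the reduction of an integral class pulled back from
$\C^\times$.
So $H^{j-1}(\C(Y),\Z)\to H^{j-1}(\C(Y),\Z/n)$ is onto, and multiplication by
$n$ is injective on $H^j(\C(Y),\Z)$.
The proofs of Theorems \ref{main1} and \ref{main2} use (A) only for $j=k-1$
and $j=k-2$.

Statement (B) comes from the Bloch--Srinivas decomposition of the diagonal
\cite{B-S} and Bloch--Ogus theory.
It is not needed for the version of Theorem \ref{main1} for arbitrary $X$.


\section{The filtration}\label{sec:filtration}

\subsection{Proof of Theorem \ref{main1}}\label{ssec:proof}

Let $X$ be any smooth complex projective variety of dimension $d$.
Fix $k>1$, and put
\begin{equation*}
m=[k/2],\qquad T=\tor H^{k+1}(X_1,\Z).
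\end{equation*}

\begin{lemma}\label{lem:Bockstein}
The Bockstein map on $X_1$ induces an isomorphism
\begin{equation*}
\delta\colon H^k_{nr}(X,\QZ)/H^k_{nr}(X,\Q)\xrightarrow{\ \sim\ }T.
\end{equation*}
\end{lemma}

\begin{proof}
By \eqref{eqn:Gysin} and \eqref{eqn:Hnr}, the sequence
\begin{equation*}
\bigoplus_{Y\in X^{(1)}}H^{k-2}(\C(Y),A)\to H^k(X_1,A)\to H^k_{nr}(X,A)\to0
\end{equation*}
is exact.
Map the sequence for $A=\Q$ to the one for $A=\QZ$.
The cokernels again form a right exact sequence, which by
\eqref{eqn:Bockstein} reads
\begin{equation*}
\bigoplus_{Y\in X^{(1)}}\tor H^{k-1}(\C(Y),\Z)\to T\to
H^k_{nr}(X,\QZ)/H^k_{nr}(X,\Q)\to0.
\end{equation*}
The first term is zero by (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The hypothesis on $\CH_0(X)$ gives $H^k_{nr}(X,\Q)=0$ by (B), and it will not
be used again.
By the lemma, it suffices to filter $T$.
For $1\leq i\leq m$ we set
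\begin{equation}\label{eqn:Fi}
F_i=T\cap\im\bigl(H^{k+1}(X_{m+2-i},\Z)\to H^{k+1}(X_1,\Z)\bigr).
\end{equation}
These groups increase with $i$.
By \eqref{eqn:Gysin}, an element of $T$ comes from $X_2$ if its residue in
$\bigoplus_{Y\in X^{(2)}}H^{k-2}(\C(Y),\Z)$ is zero.
This group is torsion-free by (A), so $F_m=T$.

For a closed subset $W\subset X$, Lefschetz duality identifies
$H^{k+1}(X\setminus W,\Z)$ with $H_{2d-k-1}(X,W;\Z)$.
The homology sequence of $(X,W)$ thus becomes an exact sequence
\begin{equation}\label{eqn:pair}
H^{k+1}(X)\to H^{k+1}(X\setminus W)\xrightarrow{\ \partial\ }
H_{2d-k-2}(W)\to H_{2d-k-2}(X)
\end{equation}
with integral coefficients, compatible with enlarging $W$.

(1) If $\codim W\geq m+2$, the real dimension of $W$ is at most
$2d-2m-4<2d-k-2$.
Then $H_{2d-k-2}(W)=0$, and every class in $H^{k+1}(X\setminus W)$ extends to
$X$.
Hence $F_1$ is the torsion subgroup of
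\begin{equation*}
\im\bigl(H^{k+1}(X,\Z)\to H^{k+1}(X_1,\Z)\bigr)
\simeq H^{k+1}(X,\Z)/N^2H^{k+1}(X,\Z).
\end{equation*}

(2) Let $k=2m\geq4$.
Put $e=d-m-1$, so that $2d-k-2=2e$, and let
\begin{equation*}
M=\varinjlim_{\codim W\geq2}H_{2e}(W,\Z).
\end{equation*}
Every algebraic $e$-cycle $z$ on $X$ has a class $[z]\in M$.
In the limit, \eqref{eqn:pair} gives a map $\partial\colon T\to M$ whose
kernel is $F_1$, by (1).
So $F_2/F_1\simeq\partial F_2$.

An element $\alpha\in F_2$ is represented on some $X\setminus W$ with
$\dim W\leq e$.
The group $H_{2e}(W)$ is then generated by the fundamental classes of the
$e$-dimensional components of $W$ (\cite[Lemma 19.1.1]{Fu}).
Thus $\partial\alpha=[z]$ for an algebraic $e$-cycle $z$, which is
homologically trivial on $X$ by the exactness of \eqref{eqn:pair}.

The algebraically trivial $e$-cycles are generated by the differences of two
fibres of a surjection $Z\to C$, where $C$ is a smooth connected projective
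curve and $Z\subset X\times C$ is a subvariety of dimension $e+1$
(\cite[\S10.3]{Fu}).
The two fibres are homologous in $Z$, hence in the image of $Z$ in $X$.
This image has codimension $\geq m\geq2$, so the difference is zero in $M$.
Therefore $z\mapsto[z]$ induces a homomorphism $\Griff^{m+1}(X)\to M$, and its
image contains $\partial F_2\simeq F_2/F_1$.
\end{proof}

\begin{remark}
The proof specifies the subquotient.
The group $F_2/F_1$ embeds in the quotient of $\Griff^{m+1}(X)$ by the cycles
that bound inside a closed subset of codimension $2$.
\end{remark}

\subsection{The role of the Bloch--Kato conjecture}\label{ssec:AM}

A smooth projective rational variety has no unramified cohomology in positive
degree.
So Theorem \ref{main1} implies the hypothesis of the next proposition, whose
proof does not use (A).

\begin{proposition}
Fix $k>1$.
Suppose that $H^{k+1}(X,\Z)/N^2H^{k+1}(X,\Z)$ is torsion-free for all smooth
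projective rational varieties $X$.
Then $H^{k-1}(Y,\Z)/N^1H^{k-1}(Y,\Z)$ is torsion-free for all smooth
projective varieties $Y$.
\end{proposition}

\begin{proof}
Embed $Y$ in a projective space with codimension $s\geq2$, and let $X$ be the
blow-up along $Y$.
Let $j\colon E\to X$ be the exceptional divisor and $\pi\colon E\to Y$ the
projection.
Suppose that a positive multiple of $a\in H^{k-1}(Y,\Z)$ lies in $N^1$.
The same multiple of $j_\ast\pi^\ast a$ lies in $N^2$, so
$j_\ast\pi^\ast a\in N^2$ by hypothesis.

Pullback between smooth varieties preserves the coniveau filtration, since
this is the Leray filtration for the map from the classical to the Zariski
topology (\cite[Remark 6.4]{B-O}, \cite[Corollary 4.4]{Pa}).
Hence
\begin{equation*}
j^\ast j_\ast\pi^\ast a=c_1(\mathcal{O}_E(E))\cup\pi^\ast a
\end{equation*}
vanishes outside a closed subset $W\subset E$ of codimension $\geq2$ in $E$.

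Over a dense open subset $V\subset Y$, write
$\pi^{-1}(V)=V\times\proj^{s-1}$.
For a general line $L\subset\proj^{s-1}$, the set $W\cap(V\times L)$ has
codimension $\geq2$ in $V\times L$, so it does not dominate $V$.
After shrinking $V$ it is empty, and the class above vanishes on $V\times L$.
As $\mathcal{O}_E(E)$ has degree $-1$ on $L$, integration along $L$ gives
$a|_V=0$.
\end{proof}

The conclusion is statement (A) with $j=k-1$, restricted to the classes that
extend to a smooth projective model.
Any proof of Theorem \ref{main1} must therefore yield this case of our input.

\subsection{Comparison with the spectral sequence}\label{ssec:comparison}

Let $E_r^{p,q}$ be the Bloch--Ogus spectral sequence with integral
coefficients, and let
\begin{equation*}
\delta'\colon H^k_{nr}(X,\QZ)\to\tor H^1(X,\HH^k(\Z))=\tor E_2^{1,k}
\end{equation*}
be the connecting map of $0\to\HH^k(\Z)\to\HH^k(\Q)\to\HH^k(\QZ)\to0$.
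The $i$-th step of the filtration in \cite{Ma2} is the inverse image of
$\tor E^{1,k}_{m+2-i}$ under $\delta'$.
This construction uses (A) up to $j=k+1$, and so does the following
comparison.

\begin{proposition}
The filtration of \cite{Ma2} corresponds to \eqref{eqn:Fi} under $\delta$.
\end{proposition}

\begin{proof}
Define singular cochains on $X_r$ by the same direct limit as in
\eqref{eqn:Xr}; the restriction maps are then surjective.
The spectral sequence comes from filtering the cochains of $X$ by the kernels
of restriction to the $X_{p-1}$.
Thus $E_1^{1,k}=\bigoplus_{Y\in X^{(1)}}H^{k-1}(\C(Y),\Z)$.
For $r\geq2$, the group $E_r^{1,k}$ consists of those $b\in E_1^{1,k}$ for
which $\iota(b)$ comes from $X_r$, modulo $\im(\res)=\Ker(\iota)$.
So $\iota$ identifies $E_r^{1,k}$ with the group of classes in
$H^{k+1}(X_1,\Z)$ that come from $X_r$ and vanish on $X_0$.
Torsion classes vanish on $X_0$ by (A), whence
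$\iota(\tor E^{1,k}_{m+2-i})=F_i$.

It remains to see that $\iota\circ\delta'=\delta$, up to a sign convention.
Represent $\alpha\in H^k_{nr}(X,\QZ)$ by a cocycle on $X_1$, and lift this
cocycle to a rational cochain $u$.
Its coboundary $du$ is an integral cocycle representing $\delta(\alpha)$.
Since $\delta(\alpha)$ vanishes on $X_0$, we can change $u$ by an integral
cochain so that $du|_{X_0}=0$.
Then $u|_{X_0}$ is a rational cocycle lifting $\alpha$, and its residue is the
class of $du$ as a relative cocycle of $(X_1,X_0)$.
Computing $\delta'$ with the Gersten resolutions, we find that this relative
class represents $\delta'(\alpha)$.
Its image under $\iota$ is $\delta(\alpha)$.
\end{proof}


\section{Proof of Theorem \ref{main2}}\label{sec:homology}

We first need a substitute for \eqref{eqn:Hnr}.
It is the Betti version of Schreieder's description of Kato homology
(\cite[\S1.3]{Sc}), and we include the proof.

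\begin{lemma}\label{lem:Kato}
For $c\geq0$ there is an isomorphism, natural in $A$,
\begin{equation*}
H^c(X,\HH^d(A))\simeq\im\bigl(H^{d+c}(X_{c+1},A)\to H^{d+c}(X_c,A)\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
By \cite[Theorem 4.2]{B-O}, the left side is the $c$-th cohomology of the
complex with terms $K^r=\bigoplus_{Y\in X^{(r)}}H^{d-r}(\C(Y),A)$ and
differential $\res\circ\,\iota$.
A smooth affine variety has no cohomology above its complex dimension, so
$H^j(\C(Y),A)=0$ for $j>\dim Y$.
Induction on $r$ in \eqref{eqn:Gysin} gives $H^i(X_r,A)=0$ for $i>d+r$.
It follows that $\iota\colon K^r\to H^{d+r}(X_r,A)$ is onto for every $r$.
Its kernel is therefore
$\res(H^{d+r-1}(X_{r-1},A))=\res(\iota(K^{r-1}))$.
So $\iota$ identifies the $c$-th cohomology of the complex with the kernel of
$\res\colon H^{d+c}(X_c,A)\to K^{c+1}$, which is the stated image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
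Suppose first that $k\leq d$.
Put $m=[k/2]$, $c=d-k$ and $l=d+c=k+2c$.
By Lemma \ref{lem:Kato} and \eqref{eqn:Gysin}, the sequence
\begin{equation*}
\bigoplus_{Y\in X^{(c+1)}}H^{k-2}(\C(Y),A)\to H^l(X_{c+1},A)\to
H^c(X,\HH^d(A))\to0
\end{equation*}
is exact.
Taking cokernels as in Lemma \ref{lem:Bockstein}, we obtain
\begin{equation}\label{eqn:T'}
H^c(X,\HH^d(\QZ))/H^c(X,\HH^d(\Q))\simeq T':=\tor H^{l+1}(X_{c+1},\Z),
\end{equation}
and $H^c(X,\HH^d(\Q))=0$ by (B).
For $1\leq i\leq m$, let $F_i\subset T'$ consist of the classes that come from
$X_{c+m+2-i}$.
The obstruction to coming from $X_{c+2}$ lies in the torsion-free group
$\bigoplus_{Y\in X^{(c+2)}}H^{k-2}(\C(Y),\Z)$, so $F_m=T'$.
In place of \eqref{eqn:pair} we have
\begin{equation*}
H^{l+1}(X)\to H^{l+1}(X\setminus W)\xrightarrow{\ \partial\ }
H_{k-2}(W)\to H_{k-2}(X).
\end{equation*}

(1) For $F_1$ we have $\dim W\leq k-m-2$, so $2\dim W<k-2$ and
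$H_{k-2}(W)=0$.
Hence $F_1$ is the torsion subgroup of
\begin{equation*}
\im\bigl(H^{l+1}(X,\Z)\to H^{l+1}(X_{c+1},\Z)\bigr)
\simeq H^{l+1}(X,\Z)/N^{c+2}H^{l+1}(X,\Z).
\end{equation*}
By Lemma \ref{lem:Kato}, this finitely generated group embeds in
$H^{c+1}(X,\HH^d(\Z))$, which is torsion by (B) applied to $k-1$.
So it is finite and equal to $F_1$.

(2) Let $k=2m\geq4$.
The map $\partial$ embeds $F_2/F_1$ in
$M'=\varinjlim_{\dim W\leq k-2}H_{k-2}(W,\Z)$.
An element of $F_2$ is represented with $\dim W\leq m-1$, so its boundary is
the class of an algebraic $(m-1)$-cycle that is homologically trivial on $X$.
As in \S\ref{ssec:proof}, an algebraically trivial $(m-1)$-cycle bounds in a
closed subset of dimension $\leq m\leq k-2$, and so is zero in $M'$.
Thus we have a homomorphism $\Griff_{m-1}(X)\to M'$ whose image contains
$F_2/F_1$.

If $k>d$, then $H^{d-k}(X,\HH^d(\QZ))=0$, and we only have to see that the
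quotient in (1) is zero.
This is clear for $k>d+1$.
For $k=d+1$ the quotient embeds in $H^d_{nr}(X,\Z)$, which is torsion by (B)
and torsion-free by (A).
\end{proof}

Without the hypothesis on $\CH_0(X)$, the same proof filters the left side of
\eqref{eqn:T'}.
Property (2) is unchanged, and $F_1$ is the torsion subgroup of the quotient
in (1).


\end{document}
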